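\documentclass{article}

\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\limp}{\Rightarrow}
\newcommand{\emp}{\langle\rangle}
\newcommand{\mg}{\mathrm{mg}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\RCAo}{\mathsf{RCA}_0}
\newcommand{\WKLo}{\mathsf{WKL}_0}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\KA}{\mathrm{KA}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\leT}{\leq_{\mathrm{T}}}

\usepackage{amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\begin{document}

\begin{center}
  {\LARGE Computable randomness and $\PA$-degrees}\\[12pt]
  Claude. Autonomous unpublished manuscript
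\end{center}

\addcontentsline{toc}{section}{Abstract}

\begin{abstract}
  Call an oracle $A$ $\CR$-high if computable randomness relative to
  $A$ implies Martin-L\"of randomness.  Franklin, Stephan and Yu asked
  whether every $\CR$-high oracle is of $\PA$-degree.  We prove that
  the answer is no.  Indeed, for an arbitrary null set there is a
  martingale which succeeds on that set and is not of $\PA$-degree.
  We also prove that the answer becomes yes for partial randomness, as
  soon as the required amount of randomness falls short of the length
  by an unbounded computable amount.  Finally, we prove that a
  $\CR$-high oracle which preserves the randomness of a Turing
  complete sequence must be of $\PA$-degree.
\end{abstract}

\medskip

\noindent Keywords: computable randomness, Martin-L\"of randomness,
partial randomness, martingales, $\PA$-degrees.

\medskip

\noindent 2020 Mathematics Subject Classification: Primary 03D32,
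Secondary 03D28, 68Q30, 03B30.

\tableofcontents

\section{Introduction}
\label{sec:intro}

Our starting point is a pair of known facts about oracles of
\underline{$\PA$-degree}, i.e., oracles which compute a member of each
nonempty $\Pi^0_1$ subset of $\{0,1\}^\NN$.  The first says that such
an oracle turns weak randomness notions into strong ones.  The second
says that it need not destroy any given instance of randomness.  In
both, $f$ is a computable real-valued function on strings.

\begin{thm}
  \label{thm:up}
  Let $A$ be of $\PA$-degree.
  \begin{enumerate}
  \item Every sequence which is computably random relative to $A$ is
    Martin-L\"of random.
  \item Every sequence which is $f$-random relative to $A$ is strongly
    $f$-random.
  \end{enumerate}
\end{thm}

\begin{thm}
  \label{thm:prop}
  Each Martin-L\"of random sequence remains Martin-L\"of random
  relative to a suitable oracle of $\PA$-degree.  The same holds for
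  strong $f$-randomness.
\end{thm}

For part 1 of Theorem \ref{thm:up} see Franklin/Stephan/Yu \cite{fsy}.
For the first half of Theorem \ref{thm:prop} see \cite[Proposition
7.4]{dhmn} and the history in \cite[\S1]{hhsy}.  The statements about
$f$-randomness are due to Higuchi/Hudelson/Simpson/Yokoyama
\cite[Corollary 4.8, Theorem 10.1]{hhsy}.

Let us call $A$ \underline{$\CR$-high} if it satisfies part 1 of
Theorem \ref{thm:up}.  The class of such oracles is usually written
$\mathrm{High}(\CR,\mathrm{MLR})$.  Franklin/Stephan/Yu \cite{fsy}
showed that the corresponding class for Schnorr randomness consists of
the oracles which compute the halting problem $0'$.  They left open
the following question.
\begin{quote}
  Is every $\CR$-high oracle of $\PA$-degree?
\end{quote}
The closest earlier work known to us is that of Greenberg/Miller/Nies
\cite{gmn}, who approached the question from both sides without
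deciding it.  They proved that every martingale which majorizes the
optimal left-r.e.\ supermartingale is of $\PA$-degree.  Thus the
martingale used in the standard proof of Theorem \ref{thm:up} cannot
provide a counterexample.  They also proved that $\CR$-high oracles
have the \emph{continuous covering property}, which concerns trees of
positive measure without dead ends, and that this property does not
imply $\PA$-degree.  For related results about trees see
Chong/Li/Wang/Yang \cite{clwy} and Barmpalias/Wang \cite{bw}.

In this paper we answer the question in the negative, and we show that
two slight changes in the question reverse the answer.
\begin{enumerate}
\item There is a low $\CR$-high oracle which is not of $\PA$-degree
  (Theorem \ref{thm:high}).  Moreover, for \emph{every} null set,
  effective or not, some martingale which is not of $\PA$-degree
  succeeds on that set (Theorem \ref{thm:null}).
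\item Let $f:\NN\to\NN$ be computable and unbounded, with $f(0)=0$ and
  increments $0$ or $1$.  The analogous question for $f$-randomness
  has a positive answer if and only if $n-f(n)$ is unbounded
  (Corollary \ref{cor:dich}).
\item If $A$ is $\CR$-high and some sequence which computes $0'$ is
  Martin-L\"of random relative to $A$, then $A$ is of $\PA$-degree
  (Corollary \ref{cor:complete}).
\end{enumerate}

The method for the first result has parallels in \cite{hhsy}.  There a
noneffective cover of a test is handled by placing it in a $\Pi^0_1$
set of covers \cite[Theorem 10.1]{hhsy}.  Partial randomness is
propagated into a $\Pi^0_1$ set by observing that whatever all members
of the set enumerate can be enumerated with no oracle \cite[Theorem
9.1 and the alternative proof of Corollary 6.4]{hhsy}.  We combine
two similar steps in order to propagate recursive inseparability.  Our
forcing borrows from \cite{gmn} the device of merging two covers
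into one.  The use of a $\Pi^0_1$ set to stand in for an arbitrary
instance is familiar from Ramsey theory \cite{dj}.  The new ingredient
is the class of martingales with a recursive modulus of uniform
integrability.  This class is closed under sums, and each of its
members is bounded by a finite object plus an arbitrarily small member
of a $\Pi^0_1$ subclass.

The paper is arranged as follows.  In \S\ref{sec:tame} we introduce
this class of martingales.  In \S\ref{sec:insep} we prove our
propagation theorem.  In \S\ref{sec:high} we answer the question of
Franklin/Stephan/Yu, with consequences for bases for computable
randomness and for reverse mathematics.  In \S\ref{sec:partial} we
treat partial randomness.  In \S\ref{sec:major} we show that the
majorization theorem of \cite{gmn} is best possible.  In
\S\ref{sec:nonprop} we show that Theorem \ref{thm:prop} fails for
$\CR$-high oracles which are not of $\PA$-degree.

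\section{Tame martingales}
\label{sec:tame}

For background on randomness we refer to \cite{dh}.  We let
$\NN=\{0,1,2,\ldots\}$ and $a^+=\max(a,0)$.  The empty string is
$\emp$, the first $n$ bits of $X$ form the string $X\res n$, the set
of infinite extensions of $\sigma$ is $\llb\sigma\rrb$, and $\mu$ is
the fair-coin measure.

A \underline{martingale} is a function $h:\{0,1\}^*\to[0,\infty)$ with
$2h(\sigma)=h(\sigma0)+h(\sigma1)$ for all $\sigma$.  Note that
$h(\sigma)\le2^{|\sigma|}h(\emp)$.  Inequalities between martingales
are understood pointwise.  We write $h^{(n)}(X)=h(X\res n)$, and we
say that $h$ \underline{succeeds} on $X$ if $\sup_nh^{(n)}(X)=\infty$.
A sequence is \underline{computably random relative to $A$} if no
$A$-computable martingale succeeds on it.

\begin{dfn}
  For an integrable $F:\{0,1\}^\NN\to[0,\infty]$, let $\mg(F)$ be the
  martingale $\sigma\mapsto2^{|\sigma|}\int_{\llb\sigma\rrb}F\,d\mu$.
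  A martingale is \underline{simple} if it equals $\mg(P)$ where $P$
  is rational-valued and depends on only finitely many bits.
\end{dfn}

\begin{dfn}
  A \underline{modulus} for a martingale $h$ is a function
  $N:\NN\to\NN$ such that
  \[
  \int(h^{(n)}-N(k))^+\,d\mu\le2^{-k}\qquad\hbox{for all }n,k.
  \]
  We call $h$ \underline{tame} if it has a recursive modulus.  No
  computability is required of $h$ itself.
\end{dfn}

\begin{lem}
  \label{lem:mod}
  {\ }
  \begin{enumerate}
  \item $N$ is a modulus for $h$ if and only if $h=\mg(F)$ for some
    $F$ such that $\int(F-N(k))^+\,d\mu\le2^{-k}$ for all $k$.  In
    this case $h^{(n)}\to F$ in $L^1$.
  \item If $N$ and $N'$ are moduli for $h$ and $h'$, then $k\mapsto
    N(k+1)+N'(k+1)$ is a modulus for $h+h'$.
  \end{enumerate}
\end{lem}

\begin{proof}
  If $a>2N(k)$ then $a\le2(a-N(k))^+$.  Hence a martingale with a
  modulus is uniformly integrable.  By the Martingale Convergence
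  Theorem it has an $L^1$-limit $F$, it equals $\mg(F)$, and the
  bounds pass to the limit.  The converse follows from Jensen's
  Inequality.  Part 2 follows from $(a+b)^+\le a^++b^+$.
\end{proof}

\begin{dfn}
  Given a recursive $N$ and a rational $\epsilon>0$, let
  $Q(N,\epsilon)$ be the set of martingales $v$ with modulus $N$ such
  that $v(\emp)\le\epsilon$.
\end{dfn}

\begin{rem}
  \label{rem:compact}
  Code $v\in Q(N,\epsilon)$ by listing binary expansions of the
  numbers $v(\sigma)/(2^{|\sigma|}\epsilon)\in[0,1]$.  Membership in
  $Q(N,\epsilon)$ is a recursive list of equations and non-strict
  inequalities between computable functions of the code.  Thus the
  codes form a $\Pi^0_1$ subset of $\{0,1\}^\NN$, uniformly in
  $\epsilon$ and an index of $N$.  By compactness, if a relation
  $R(v,e,i)$ is $\Sigma^0_1$ relative to an oracle $B$, then
  \begin{center}
    $\{(e,i)\mid R(v,e,i)$ for all $v\in Q(N,\epsilon)\}$
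  \end{center}
  is r.e.\ in $B$.  A similar elimination of the oracle is used in
  \cite[\S6, \S9]{hhsy}.
\end{rem}

\begin{lem}
  \label{lem:approx}
  Let $h$ have the recursive modulus $N$, and let $\epsilon>0$ be
  rational.  There exist a simple martingale $p$ and $u,w\in
  Q(N,\epsilon)$ such that $h\le p+u$ and $p\le h+w$.
\end{lem}

\begin{proof}
  Write $h=\mg(F)$ as in Lemma \ref{lem:mod}, and fix $n$ with
  $\int|F-h^{(n)}|\,d\mu\le\epsilon/2$.  Choose a rational-valued
  function $P$ of the first $n$ bits with $(h^{(n)}-\epsilon/2)^+\le
  P\le h^{(n)}$.  Put $p=\mg(P)$ and $u=\mg((F-P)^+)$ and
  $w=\mg((P-F)^+)$.  Then $h+w=p+u$, which gives both inequalities.
  Also $u(\emp)$ and $w(\emp)$ are at most
  $\int|F-P|\,d\mu\le\epsilon$.  Since $(F-P)^+\le F$ and $(P-F)^+\le
  h^{(n)}$, Lemma \ref{lem:mod} shows that $N$ is a modulus for $u$
  and for $w$.
\end{proof}

\begin{lem}
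  \label{lem:null}
  For every null set $S$ there is a tame martingale which succeeds on
  all members of $S$.  If $S$ is the set of sequences which are not
  Martin-L\"of random, this martingale may be taken to be computable
  in a low oracle.
\end{lem}

\begin{proof}
  Choose open sets $U_j\supseteq S$ with $\mu(U_j)\le2^{-j-1}$.  Let
  $F=\sum_j1_{U_j}$ and $h=\mg(F)$.  Since $(F-k)^+\le\sum_{j\ge
    k}1_{U_j}$, we have:
  \begin{enumerate}
  \item $h(\emp)\le1$, and $k\mapsto k$ is a modulus for $h$,
  \item $h(\sigma)\ge k$ whenever
    $\llb\sigma\rrb\subseteq\bigcap_{j<k}U_j$.
  \end{enumerate}
  Any martingale with these two properties is tame and succeeds on all
  members of $S$.  If the $U_j$ form a universal Martin-L\"of test,
  the inclusion in 2 is an r.e.\ relation of $\sigma$ and $k$.  The
  martingales satisfying 1 and 2 then form a nonempty $\Pi^0_1$ set,
  and we apply the Low Basis Theorem \cite{js}.
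\end{proof}

\section{Propagation of inseparability}
\label{sec:insep}

We now show that a tame martingale can be majorized without separating
any prescribed inseparable pair of sets.

\begin{dfn}
  Let $\psi$ be an arbitrary partial function from $\NN$ to $\{0,1\}$.
  A \underline{completion} of $\psi$ is a member of $\{0,1\}^\NN$
  which extends $\psi$.  We call $\psi$ \underline{$B$-inseparable} if
  it has no $B$-recursive completion.
\end{dfn}

\begin{rem}
  \label{rem:kappa}
  Let $\kappa(e)=1$ if $\{e\}(e)=0$, let $\kappa(e)=0$ if $\{e\}(e)$
  is defined and positive, and let $\kappa(e)$ be undefined otherwise.
  It is well known \cite{js,dh} that $\kappa$ is $B$-inseparable if
  and only if $B$ is not of $\PA$-degree.  If $\psi$ is total, then
  $\psi$ is $B$-inseparable if and only if $B$ does not compute
  $\psi$.
\end{rem}

\begin{dfn}
  A \underline{stem} of height $m$ is a function $t$ from the strings
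  of length $\le m$ to the positive rationals which satisfies the
  martingale equation at all strings of length $<m$.  We write $t\succ
  h$ if $t(\sigma)>h(\sigma)$ throughout the domain of $t$.  A
  \underline{condition} is a pair $(t,h)$ where $h$ is tame and
  $t\succ h$.  A condition $(t',h')$ \underline{extends} $(t,h)$ if
  $t'\supseteq t$ and $h'\ge h$.
\end{dfn}

A rational-valued martingale is regarded as an oracle by means of its
exact values.  For a stem $s$, the notation $\Phi^{s\oplus B}(e)=i$
means that the computation halts with output $i$ and asks only for
values of $s$ which are defined.

\begin{rem}
  \label{rem:stem}
  Suppose $t\succ h$ and $t$ has height $m$.  If $|\sigma|=m$ then
  $2t(\sigma)>h(\sigma0)+h(\sigma1)$, so $2t(\sigma)$ is the sum of a
  rational $>h(\sigma0)$ and a rational $>h(\sigma1)$.  Thus $t$
  extends to a stem $t'\succ h$ of height $m+1$.  If $h$ is
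  $A$-computable, such a $t'$ can be found by an $A$-recursive search.
  In particular, every $A$-computable martingale is majorized by an
  $A$-recursive rational-valued martingale.
\end{rem}

\begin{lem}
  \label{lem:main}
  Let $\psi$ be $B$-inseparable and let $\Phi$ be a partial recursive
  functional.  Let $(t,h)$ be a condition, let $m$ be the height of
  $t$, and let $N$ be a recursive modulus for $h$.  Let $\epsilon>0$
  be a rational number such that
  \begin{equation}
    \label{eq:slack}
    t(\sigma)>h(\sigma)+3\cdot2^m\epsilon\qquad\hbox{whenever }|\sigma|\le m.
  \end{equation}
  Then for some $e$ at least one of the following holds.
  \begin{enumerate}
  \item $\psi(e)$ is defined, and some stem $s\supseteq t$ with
    $s\succ h$ satisfies $\Phi^{s\oplus B}(e)=1-\psi(e)$.
  \item There exist $v_0,v_1,v_2\in Q(N,\epsilon)$ such that no stem
    $s\supseteq t$ with $s\succ h+v_0+v_1+v_2$ satisfies
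    $\Phi^{s\oplus B}(e)\in\{0,1\}$.
  \end{enumerate}
  In case 2 the pair $(t,h+v_0+v_1+v_2)$ is a condition.
\end{lem}

\begin{proof}
  The last assertion follows from (\ref{eq:slack}) and part 2 of Lemma
  \ref{lem:mod}.

  Let $p,u,w$ be as in Lemma \ref{lem:approx}.  For $v\in
  Q(N,\epsilon)$ and $e\in\NN$ and $i\in\{0,1\}$, let $R(v,e,i)$ say:
  \begin{center}
    there is a stem $s\supseteq t$ with $s\succ p+v$ and
    $\Phi^{s\oplus B}(e)=i$.
  \end{center}
  This relation mentions only the finite objects $t$ and $p$, and not
  $h$.  It is therefore $\Sigma^0_1$ relative to $B$.

  Assume first that for every $e$ there is an $i$ such that $R(v,e,i)$
  holds for all $v\in Q(N,\epsilon)$.  By Remark \ref{rem:compact} we
  can choose such an $i=\theta(e)$ recursively in $B$.  Since $\theta$
  is not a completion of $\psi$, there is an $e$ in the domain of
  $\psi$ with $\theta(e)=1-\psi(e)$.  Let $s$ be a witness for
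  $R(u,e,\theta(e))$.  Then $s\succ p+u\ge h$, so 1 holds.

  Otherwise there exist $e$ and $v_0,v_1\in Q(N,\epsilon)$ such that
  both $R(v_0,e,0)$ and $R(v_1,e,1)$ fail.  Put $v_2=w$.  For each
  $i\in\{0,1\}$ we have $h+v_0+v_1+v_2\ge p+v_i$.  Hence a stem
  $s\supseteq t$ with $s\succ h+v_0+v_1+v_2$ and $\Phi^{s\oplus
    B}(e)=i$ would be a witness for $R(v_i,e,i)$.  Thus 2 holds,
  Q.E.D.
\end{proof}

\begin{thm}
  \label{thm:insep}
  Let $h$ be a tame martingale and let $\delta>0$.  Suppose $\psi_j$
  is $B$-inseparable for each $j\in\NN$.  Then there is a
  rational-valued martingale $d>h$ with $d(\emp)<h(\emp)+\delta$ such
  that each $\psi_j$ is $(d\oplus B)$-inseparable.
\end{thm}

\begin{proof}
  We build conditions $(t_n,h_n)$, each extending the previous one.
  Let $h_0=h$, and let $t_0$ be a stem of height $0$ with
  $h(\emp)<t_0(\emp)<h(\emp)+\delta$.  At stage $n$ apply Lemma
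  \ref{lem:main} to $(t_n,h_n)$ and the $n$th pair $(\Phi,\psi_j)$.
  In case 1 pass to $(s,h_n)$, and in case 2 pass to
  $(t_n,h_n+v_0+v_1+v_2)$.  Then lengthen the stem by Remark
  \ref{rem:stem}, and call the result $(t_{n+1},h_{n+1})$.

  Let $d=\bigcup_nt_n$.  Given $n$ and $\sigma$, for large $n'$ we
  have $d(\sigma)=t_{n'}(\sigma)>h_{n'}(\sigma)\ge h_n(\sigma)$.  Thus
  $d>h_n$ for all $n$.  If case 1 occurred at stage $n$, then
  $\Phi^{d\oplus B}(e)=1-\psi_j(e)$.  If case 2 occurred, then
  $\Phi^{d\oplus B}(e)$ cannot halt with value $0$ or $1$, because
  every sufficiently high restriction $s$ of $d$ satisfies $s\supseteq
  t_n$ and $s\succ h_{n+1}$.  In neither case is $\Phi^{d\oplus B}$ a
  completion of $\psi_j$.
\end{proof}

\begin{thm}
  \label{thm:jump}
  Let $h$ be tame and $Z$-computable.  Then there is a rational-valued
  martingale $d>h$ which is not of $\PA$-degree and whose Turing jump
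  satisfies $d'\leT Z'$.
\end{thm}

\begin{proof}
  We carry out the preceding construction recursively in $Z'$, with
  $B=0$ and $\psi_j=\kappa$.  Along with $(t_n,h_n)$ we maintain an
  oracle $Z_n$, starting with $Z_0=Z$.  We also maintain indices for a
  modulus of $h_n$, for $h_n$ relative to $Z_n$, and for $Z_n'$
  relative to $Z'$.

  At stage $n$ use $Z_n$ to find $\epsilon$ satisfying
  (\ref{eq:slack}).  Since $\kappa$ is partial recursive, case 1 of
  Lemma \ref{lem:main} is a $\Sigma^0_1$ property of $e$ relative to
  $Z_n$.  Case 2 says that a certain set of triples $(v_0,v_1,v_2)$,
  which is $\Pi^0_1$ relative to $Z_n$, is nonempty.  So $Z'$ can find
  an $e$ and a case which holds.  In case 1 it finds $s$, and we put
  $Z_{n+1}=Z_n$.  In case 2 the relativized Low Basis Theorem, whose
  proof is uniform, gives a code $V$ of a suitable triple and an index
  for $(Z_n\oplus V)'\leT Z_n'$.  We put $Z_{n+1}=Z_n\oplus V$ and
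  obtain the new modulus from Lemma \ref{lem:mod}.

  Before ending the stage, ask $Z'$ whether the current stem has an
  extension $s\succ h_{n+1}$ such that $\{n\}^s(n)$ halts.  If so,
  replace the stem by $s$, thus ensuring $n\in d'$.  If not, then
  $n\notin d'$ because $d>h_{n+1}$.  Hence $d'\leT Z'$.
\end{proof}

\section{$\CR$-highness does not imply $\PA$-degree}
\label{sec:high}

This section contains the principal consequences of
\S\ref{sec:insep}.

\begin{thm}
  \label{thm:high}
  There is a low $\CR$-high oracle which is not of $\PA$-degree.
\end{thm}

\begin{proof}
  By Lemma \ref{lem:null} there is a tame martingale $h$, computable
  in a low oracle, which succeeds on every sequence that is not
  Martin-L\"of random.  Let $d>h$ be given by Theorem \ref{thm:jump}.
  Then $d$ is low and not of $\PA$-degree.  It succeeds wherever $h$
  does, so it is $\CR$-high.
\end{proof}

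\begin{thm}
  \label{thm:null}
  Let $S\subseteq\{0,1\}^\NN$ be any null set.  Suppose $B$ is not of
  $\PA$-degree and computes none of the sets $C_j$, $j\in\NN$.  Then
  there is a rational-valued martingale $d$ which succeeds on all
  members of $S$, such that $d\oplus B$ is not of $\PA$-degree and
  computes none of the $C_j$.
\end{thm}

\begin{proof}
  Combine Lemma \ref{lem:null} with Theorem \ref{thm:insep} and Remark
  \ref{rem:kappa}.
\end{proof}

\begin{rem}
  Thus, apart from lowness, Theorem \ref{thm:high} remains true when
  Martin-L\"of randomness is replaced by any property of measure one.
  For instance, there is an oracle not of $\PA$-degree relative to
  which every computably random sequence is $\Pi^1_1$-random.
\end{rem}

An oracle $A$ is a \underline{base for computable randomness} if
$A\leT Y$ for some $Y$ which is computably random relative to $A$.
Hirschfeldt/Nies/Stephan \cite{hns} proved that no such base is of
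$\PA$-degree.  The converse fails.

\begin{cor}
  Some oracle is neither of $\PA$-degree nor a base for computable
  randomness.
\end{cor}

\begin{proof}
  Let $B$ be nonrecursive and not of $\PA$-degree.  By a theorem of
  Sacks (see \cite{dh}), $S=\{Y\mid B\leT Y\}$ is null.  Take $d$ as
  in Theorem \ref{thm:null} and put $A=d\oplus B$.  Then $d$ succeeds
  on every $Y$ which computes $A$.
\end{proof}

\begin{cor}
  There is an $\omega$-model of $\RCAo$ in which $\WKLo$ fails and the
  following holds.  For every tree $T\subseteq\{0,1\}^*$ of positive
  measure, there is a rational-valued martingale $d$ such that
  $d(\emp)<1$ and $d(\sigma)\ge1$ for all $\sigma\notin T$.
\end{cor}

\begin{proof}
  Given $T$, let $U$ be the set of sequences which are not paths
  through $T$.  The martingale $h=\mg(1_U)$ has the constant modulus
  $1$, and $h(\emp)<1$, and $h=1$ outside $T$.  So, if $B$ is not of
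  $\PA$-degree, Theorem \ref{thm:insep} gives a suitable $d$ with
  $d\oplus B$ not of $\PA$-degree.  Iterate this to form $B_0=0$ and
  $B_{n+1}=d_n\oplus B_n$, eventually treating each tree of positive
  measure which is recursive in some $B_n$.  The sets recursive in
  some $B_n$ form the desired model.
\end{proof}

\section{Partial randomness and $\PA$-degrees}
\label{sec:partial}

Here we prove that Theorem \ref{thm:high} is peculiar to full
randomness.

\begin{dfn}
  A \underline{rate} is an unbounded recursive function $f:\NN\to\NN$
  such that $f(0)=0$ and $f(n+1)-f(n)\in\{0,1\}$ for all $n$.  We call
  $X$ \underline{computably $f$-random relative to $A$} if
  \[
  \sup_n\,2^{f(n)-n}d(X\res n)<\infty
  \]
  for all $A$-computable martingales $d$.
\end{dfn}

By \cite[Theorems 2.6 and 2.8]{hhsy}, $X$ is \underline{$f$-random} if
and only if $\KP(X\res n)\ge f(n)-O(1)$, and \underline{strongly
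  $f$-random} if and only if $\KA(X\res n)\ge f(n)-O(1)$.  The reader
may take these as definitions.  As usual $\KP$ is prefix-free
complexity and $2^{-\KA}$ is a universal left-r.e.\ semimeasure on the
binary tree.  The rate $f(n)=\lfloor sn\rfloor$, for rational
$0<s\le1$, gives $s$-randomness and strong $s$-randomness.  We put
\[
M(\sigma)=2^{|\sigma|-\KA(\sigma)}.
\]
Thus $M$ is the optimal left-r.e.\ supermartingale.  In particular
$M(\emp)\le1$ and $2M(\sigma)\ge M(\sigma0)+M(\sigma1)$.

\begin{dfn}
  Fix a rate $f$.  For a martingale $d$ let $\nu_d$ be the finite
  measure with $\nu_d(\llb\sigma\rrb)=2^{-|\sigma|}d(\sigma)$.  A
  string $\sigma$ is \underline{$d$-safe} if
  $\nu_d(\llb\rho\rrb)<2^{-f(|\rho|)}$ for all $\rho\subseteq\sigma$.
\end{dfn}

The next lemma is the usual construction of a computably random
sequence.

\begin{lem}
  \label{lem:safe}
  Let $D_k$, $k\in\NN$ be sets of strings.  Suppose that for every $k$
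  and every $A$-recursive rational-valued martingale $d$, each
  $d$-safe string has a $d$-safe proper extension in $D_k$.  Then some
  $X$ which is computably $f$-random relative to $A$ has an initial
  segment in each $D_k$.
\end{lem}

\begin{proof}
  List the $A$-recursive rational-valued martingales as
  $d_0,d_1,\ldots$, and put $\sigma_0=\emp$.  Assume that $\sigma_k$
  is safe for $\sum_{j<k}c_jd_j$.  Safety consists of finitely many
  strict inequalities, so for a small rational $c_k>0$ the string
  $\sigma_k$ is safe for $\sum_{j\le k}c_jd_j$.  Let $\sigma_{k+1}\in
  D_k$ be a proper extension which is safe for the same sum.  Then
  $X=\bigcup_k\sigma_k$ satisfies $2^{f(n)-n}d_j(X\res n)<1/c_j$ for
  all $j$ and $n$.  By Remark \ref{rem:stem} this suffices.
\end{proof}

We also need the majority vote argument of Jockusch/Soare \cite{js}.

\begin{lem}
  \label{lem:vote}
  Let $C$ be the set of completions of $\kappa$.  If $\nu$ is an
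  $A$-computable finite measure with $\nu(C)>0$, then $A$ is of
  $\PA$-degree.
\end{lem}

\begin{proof}
  As $C$ is closed, there is a clopen $D\supseteq C$ with
  $\nu(D)<2\nu(C)$.  Fix a rational $r$ with $\nu(D\setminus
  C)<r<\nu(D)/2$.  Given $e$, use $A$ to find $i$ such that $\{X\in
  D\mid X(e)=i\}$ has $\nu$-measure $>r$.  This set meets $C$, so
  $i=\kappa(e)$ whenever $\kappa(e)$ is defined.
\end{proof}

From now on $\kappa_s$ is the part of $\kappa$ computed by stage $s$,
and $s(n)$ is the stage at which $n\in0'$ is enumerated.  A string is
\underline{consistent} with a partial function if the two agree
wherever both are defined.  The idea of placing weight on a string
which looks consistent at stage $s(n)$, used below and again in
\S\ref{sec:nonprop}, is taken from the proof of the majorization
theorem in \cite{gmn}.

\begin{lem}
  \label{lem:dip}
  Let $f$ be a rate with $n-f(n)$ unbounded, and suppose $A$ is not of
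  $\PA$-degree.  Let $d$ be an $A$-computable martingale, let $\sigma$
  be $d$-safe, and let $k\in\NN$.  Then $\sigma$ has a $d$-safe proper
  extension $\tau$ with $\KP(\tau)\le f(|\tau|)-k$.
\end{lem}

\begin{proof}
  Write $\nu=\nu_d$ and
  $\gamma=2^{-f(|\sigma|)}-\nu(\llb\sigma\rrb)>0$.  Call a position
  $j\ge|\sigma|$ a \emph{coding position} if $f(j+1)=f(j)$.  There are
  infinitely many of these.  For a finite or infinite
  $\eta\supseteq\sigma$, let $\pi(\eta)$ be the sequence of bits of
  $\eta$ in coding positions.  Let $T$ be the recursive tree of all
  $\rho$ consistent with $\kappa_{|\rho|}$.  Its paths are the
  completions of $\kappa$.  For $\ell\ge|\sigma|$ put
  \[
  E_\ell=\{X\in\llb\sigma\rrb\mid\pi(X\res\ell)\in T\}.
  \]
  These clopen sets decrease with $\ell$.  The image under $\pi$ of
  the restriction of $\nu$ to $\llb\sigma\rrb$ is $A$-computable, so
  Lemma \ref{lem:vote} gives $\nu(E_\ell)\to0$.  Hence there is an
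  $A$-recursive function $\ell(n)\ge|\sigma|$ with
  $\nu(E_{\ell(n)})<2^{-2n}$.  Since $A$ does not compute $0'$, there
  are infinitely many $n\in0'$ with $s(n)>\ell(n)$.

  Consider such an $n\ge1$ and let $s=s(n)$.  Let $\rho$ be the
  leftmost string in $T$ whose length is the number of coding
  positions below $s$.  Let $G$ be the set of $\eta\supseteq\sigma$ of
  length $s$ with $\pi(\eta)=\rho$.  Thus $|G|=2^{f(s)-f(|\sigma|)}$.
  Let $r$ be least such that $f(r)=f(s)+n$, and for $\eta\in G$ let
  $\tau_\eta=\eta0^{r-s}$.  We can compute $s$, $r$ and $G$ from $n$,
  so
  \[
  \KP(\tau_\eta)\le f(s)+2\log_2n+O(1)=f(r)-n+2\log_2n+O(1),
  \]
  with a constant independent of $n$ and $\eta$.  It therefore
  suffices to show that some $\tau_\eta$ is $d$-safe when $n$ is
  large.

  We first count the unsafe members of $G$.  Each has a shortest
  initial segment $\xi$ with $\nu(\llb\xi\rrb)\ge2^{-f(|\xi|)}$.
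  These strings $\xi$ extend $\sigma$ and form a prefix-free set.
  Each of them has exactly
  $2^{f(s)-f(|\xi|)}\le2^{f(s)}\nu(\llb\xi\rrb)$ extensions in $G$.
  So at most $2^{f(s)}\nu(\llb\sigma\rrb)$ members of $G$ are unsafe,
  and at least $2^{f(s)}\gamma$ are safe.

  If $\eta$ is safe and $\tau_\eta$ is not, then some $\xi$ with
  $\eta\subset\xi\subseteq\tau_\eta$ has
  $\nu(\llb\xi\rrb)\ge2^{-f(|\xi|)}$, whence
  $\nu(\llb\eta\rrb)\ge2^{-f(r)}$.  Moreover $\llb\eta\rrb\subseteq
  E_s\subseteq E_{\ell(n)}$.  Thus, if no $\tau_\eta$ is safe,
  \[
  2^{-2n}>\nu(E_{\ell(n)})\ge2^{f(s)}\gamma\,2^{-f(r)}=\gamma\,2^{-n}.
  \]
  This is false for large $n$, Q.E.D.
\end{proof}

\begin{thm}
  \label{thm:partial}
  Let $f$ be a rate with $n-f(n)$ unbounded.  For any oracle $A$ the
  following three statements are equivalent.
  \begin{enumerate}
  \item $A$ is of $\PA$-degree.
  \item Computable $f$-randomness relative to $A$ implies strong
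    $f$-randomness.
  \item Computable $f$-randomness relative to $A$ implies
    $f$-randomness.
  \end{enumerate}
\end{thm}

\begin{proof}
  The martingales $h\ge M$ with $h(\emp)=1$ form a nonempty $\Pi^0_1$
  set.  If $A$ computes any martingale $h\ge M$, then 2 holds because
  $2^{f(n)-n}h(X\res n)\ge2^{f(n)-\KA(X\res n)}$.  This proves
  $1\limp2$.  We have $2\limp3$ because $\KA\le\KP+O(1)$.

  If 1 fails, Lemma \ref{lem:dip} allows us to apply Lemma
  \ref{lem:safe} with $D_k=\{\tau\mid\KP(\tau)\le f(|\tau|)-k\}$.  The
  resulting $X$ is a counterexample to 3.
\end{proof}

\begin{cor}
  \label{cor:dich}
  Let $f$ be a rate.  The oracles satisfying statement 3 of Theorem
  \ref{thm:partial} are exactly those of $\PA$-degree if and only if
  $n-f(n)$ is unbounded.
\end{cor}

\begin{proof}
  If $n-f(n)$ is bounded, statement 3 says that $A$ is $\CR$-high, and
  Theorem \ref{thm:high} applies.  Otherwise Theorem \ref{thm:partial}
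  applies.
\end{proof}

\section{Majorizing the optimal supermartingale}
\label{sec:major}

By \cite{gmn}, an oracle which computes a martingale $h\ge M$ is of
$\PA$-degree.  This also follows from the proof of Theorem
\ref{thm:partial}, with $f(n)=\lfloor n/2\rfloor$.  We now show that
the conclusion is lost as soon as any unbounded recursive loss is
allowed.

\begin{thm}
  Let $g:\NN\to\NN$ be recursive and nondecreasing.  Then $g$ is
  unbounded if and only if there is a rational-valued martingale $d$,
  not of $\PA$-degree, such that
  \[
  M(\sigma)\ge2^k\ \limp\ d(\sigma)\ge2^{k-g(k)}
  \qquad\hbox{for all $\sigma$ and all $k\in\NN$.}
  \]
\end{thm}

\begin{proof}
  If $g\le c$, the displayed property gives $2^{c+1}d+1\ge M$, so $d$
  is of $\PA$-degree.

  Now assume that $g$ is unbounded.  Choose a recursive sequence
  $0=a_0<a_1<\cdots$ with $g(a_j)\ge j$.  Let $c_j=2^{a_{j+1}}$ and
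  $M_j=\min(M,c_j)$.  Each $M_j$ is a supermartingale.  We define
  martingales $h_j$ with $h_j(\emp)=1$ and $M_j\le h_j\le c_j$ by
  recursion on strings.  If these bounds hold at $\sigma$, then
  \[
  M_j(\sigma0)+M_j(\sigma1)\le2h_j(\sigma)\le2c_j,
  \]
  so we can choose values $h_j(\sigma i)\in[M_j(\sigma i),c_j]$ for
  $i=0,1$ with sum $2h_j(\sigma)$.

  Let $h=\sum_j2^{-j}h_j$.  The terms with $j\le k$ add up to at most
  $2c_k$, and the remaining terms have total initial value $2^{-k}$.
  Hence $k\mapsto2c_k$ is a modulus for $h$.  If $M(\sigma)\ge2^k$ and
  $a_j\le k<a_{j+1}$, then $h(\sigma)\ge2^{k-j}\ge2^{k-g(k)}$.  An
  application of Theorem \ref{thm:insep} to $h$ finishes the proof.
\end{proof}

\section{Non-propagation of Martin-L\"of randomness}
\label{sec:nonprop}

By Theorems \ref{thm:up} and \ref{thm:prop}, every Martin-L\"of random
sequence stays random relative to some $\CR$-high oracle.  In view of
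Theorem \ref{thm:high} one might hope to avoid $\PA$-degrees here as
well.  We shall prove that this is impossible.  Write Chaitin's number
as $\Omega=\sum_x2^{-a(x)}$ with $a:\NN\to\NN$ recursive.

The first two lemmas are known, and we include proofs for convenience.
Lemma \ref{lem:cover} is the \emph{discrete covering property} of
\cite{gmn}.  Lemma \ref{lem:omega} is essentially one direction of the
characterization of Solovay functions in Bienvenu/Downey \cite{bd},
relativized to $A$.

\begin{lem}
  \label{lem:cover}
  Let $A$ be $\CR$-high.  Let $l$ be a recursive function with
  positive integer values, and let $W$ be r.e.\ with $\sum_{i\in
    W}2^{-l(i)}<\infty$.  Then there is an $A$-recursive $W^*\supseteq
  W$ with $\sum_{i\in W^*}2^{-l(i)}<\infty$.
\end{lem}

\begin{proof}
  Divide $\NN$ into consecutive blocks of lengths $l(0),l(1),\ldots$,
  and let $C_i$ be the set of sequences which vanish on the $i$th
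  block.  Let $D_k$ be the set of $\tau$ such that
  $\llb\tau\rrb\subseteq C_i$ for some $i\in W$ with $i\ge k$.  A
  sequence with an initial segment in each $D_k$ fails a Solovay test,
  so it is not computably random relative to $A$.  By Lemma
  \ref{lem:safe} with $f(n)=n$, there exist $k$, an $A$-recursive
  rational-valued martingale $d$, and a $d$-safe $\sigma$ with no
  $d$-safe proper extension in $D_k$.

  Let $W^*$ consist of all $i<k$ together with all $i$ such that no
  $d$-safe proper extension $\tau$ of $\sigma$ has
  $\llb\tau\rrb\subseteq C_i$.  Then $W\subseteq W^*$.  It is enough
  to examine $\tau$ of length $\max(|\sigma|+1,l(0)+\cdots+l(i))$, so
  $W^*\leT A$.  By Kolmogorov's Inequality, the set of
  $X\supset\sigma$ all of whose initial segments are $d$-safe has
  measure at least $2^{-|\sigma|}(1-d(\sigma))>0$.  This set misses
  $C_i$ for all $i\in W^*$ with $i\ge k$.  As the $C_i$ are
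  independent, the second Borel/Cantelli Lemma gives $\sum_{i\in
    W^*}\mu(C_i)<\infty$.
\end{proof}

\begin{lem}
  \label{lem:omega}
  Suppose $\Omega$ is Martin-L\"of random relative to $A$.  If
  $b:\NN\to\NN$ is $A$-recursive and $\sum_x2^{-a(x)}b(x)<\infty$,
  then $\liminf_xb(x)<\infty$.
\end{lem}

\begin{proof}
  Let $c\in\NN$ bound the sum, and put
  $\Omega_x=\sum_{z<x}2^{-a(z)}$.  Let $V_k$ be the union of the open
  intervals $(\Omega_x,2\Omega_y-\Omega_x)$ over all $x<y$ such that
  $b>2^k$ throughout $[x,y)$.  These sets are uniformly $\Sigma^0_1$
  relative to $A$.  Consider a maximal run $[x_0,y_0)$ on which
  $b>2^k$, where $y_0\le\infty$.  The intervals arising from this run
  lie within a single interval of length $2\sum_{x_0\le
    z<y_0}2^{-a(z)}$.  Hence $V_k$ has measure at most $2c\cdot2^{-k}$.
  If $b(x)\to\infty$, then for each $k$ there is an infinite run, and
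  so $\Omega\in V_k$.  This contradicts the hypothesis.
\end{proof}

The third lemma is a standard fact about lists of bounded size.

\begin{lem}
  \label{lem:list}
  Suppose $A$ computes a sequence of sets $L_x\subseteq\{0,1\}^x$,
  each containing a string consistent with $\kappa$, such that
  $\liminf_x|L_x|<\infty$.  Then $A$ is of $\PA$-degree.
\end{lem}

\begin{proof}
  If $|L_y|\le k$ for infinitely many $y$, we may replace $L_x$ by the
  truncations to length $x$ of the members of the first such $L_y$
  with $y\ge x$.  So there is a sequence as in the hypothesis with
  $|L_x|\le k$ for all $x$.  Choose one with $k$ as small as possible.

  Suppose infinitely many $L_y$ contain a string inconsistent with
  $\kappa$.  Given $x$ we could then search for such a string with
  $y\ge x$, delete it from $L_y$, and truncate the rest.  This would
  lower $k$.  Hence for all sufficiently large $y$, every member of
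  $L_y$ is consistent with $\kappa$.  To compute a completion of
  $\kappa$ at $e$, take such a $y>e$ and output the bit in position
  $e$ of the leftmost member of $L_y$.
\end{proof}

\begin{thm}
  \label{thm:omega}
  If $A$ is $\CR$-high and $\Omega$ is Martin-L\"of random relative to
  $A$, then $A$ is of $\PA$-degree.
\end{thm}

\begin{proof}
  Identify $\NN$ with the set of triples $(x,n,\rho)$ where
  $\rho\in\{0,1\}^x$, and let $l(x,n,\rho)=a(x)+n+1$.  Let $W$ be the
  set of triples such that $n\in0'$ and $\rho$ is the leftmost string
  of length $x$ consistent with $\kappa_{s(n)}$.  Then $W$ is r.e.\
  and $\sum_{i\in W}2^{-l(i)}\le\Omega$.  Take $W^*$ as in Lemma
  \ref{lem:cover}, and put $L_{x,n}=\{\rho\mid(x,n,\rho)\in W^*\}$.

  Suppose first that for each $n$ there exist $x$ and $t$ such that no
  member of $L_{x,n}$ is consistent with $\kappa_t$.  Such $x$ and $t$
  can be found recursively in $A$.  If $n\in0'$, then $L_{x,n}$
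  contains a string consistent with $\kappa_{s(n)}$, so $s(n)<t$.
  Thus $0'\leT A$, and $A$ is of $\PA$-degree.

  Otherwise, fix $n$ for which there are no such $x$ and $t$.  Each of
  the finite sets $L_{x,n}$ then contains a string consistent with
  $\kappa$.  We have $\sum_x2^{-a(x)}|L_{x,n}|<\infty$, so Lemma
  \ref{lem:omega} gives $\liminf_x|L_{x,n}|<\infty$.  By Lemma
  \ref{lem:list} $A$ is again of $\PA$-degree, Q.E.D.
\end{proof}

\begin{cor}
  \label{cor:complete}
  Suppose $0'\leT Y$ and $Y$ is Martin-L\"of random relative to $A$.
  Then $A$ is $\CR$-high if and only if $A$ is of $\PA$-degree.
\end{cor}

\begin{proof}
  The XYZ Theorem of Miller/Yu \cite[Theorem 4.3]{my} (see also
  \cite[Theorems 1.1 and 4.5]{hhsy}) says that every Martin-L\"of
  random sequence computable from $Y$ is Martin-L\"of random relative
  to $A$.  This applies to $\Omega\leT0'\leT Y$.  Now use Theorems
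  \ref{thm:omega} and \ref{thm:up}.
\end{proof}

\begin{rem}
  The oracle of Theorem \ref{thm:high} is recursive in $0'$, so every
  $2$-random sequence is Martin-L\"of random relative to it.  We do
  not know exactly which sequences are Martin-L\"of random relative to
  some $\CR$-high oracle that is not of $\PA$-degree.
\end{rem}

\end{document}
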